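\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the discreteness of volumes]{A short proof of the discreteness of volumes on Calabi--Yau type varieties}
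\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiao proved that the volumes of integral divisors on $\epsilon$-lc Calabi--Yau pairs of given dimension form a discrete set, and that the underlying varieties are bounded once they carry an ample integral divisor of bounded volume. We give a short proof of both results. The main step is a uniform lower bound for log canonical thresholds, which we derive from effective birationality using Kawamata--Viehweg vanishing and Dirichlet's approximation theorem.
\end{abstract}

\maketitle
\tableofcontents

All varieties are defined over $\C$.

\section{Introduction}

A Calabi--Yau pair $(X,B)$ has no preferred polarization, so its boundedness is studied with respect to an auxiliary ample Weil divisor. Birkar \cite{Bir23} treated klt pairs whose coefficients lie in a DCC set. Jiao \cite{Jia25} treated $\epsilon$-lc pairs with no condition on the coefficients. This paper gives a simpler proof of Jiao's two theorems.

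The first concerns the values taken by the volume.

\begin{thm}[{\cite[Theorem 1.1]{Jia25}}]\label{main-volume}
Let $d\in\N$ and $\epsilon\in(0,1)$. Let $\Cc$ be the set of all numbers $\vol(A)$, where $(X,B)$ is an $\epsilon$-lc Calabi--Yau pair of dimension $d$ and $A$ is an integral divisor on $X$. Then $\Cc\cap[0,v]$ is finite for every $v>0$. In particular, $\Cc$ is discrete.
\end{thm}

The second had been a conjecture of Birkar.

\begin{thm}[{\cite[Theorem 1.2]{Jia25}}]\label{main-bounded}
Let $d\in\N$, $\epsilon\in(0,1)$ and $v>0$. Consider the projective varieties $X$ of dimension $d$ that carry
\begin{itemize}
\item a $\Q$-divisor $B$ making $(X,B)$ an $\epsilon$-lc Calabi--Yau pair, and
\item an ample integral divisor $A$ with $A^d\le v$.
\end{itemize}
These varieties form a bounded family.
\end{thm}

Both theorems reduce to a lower bound for the log canonical thresholds of the members of $|A|_\Q$ with respect to $(X,B)$. In \cite{Jia25}, which contains the only earlier proof we know of, this bound comes from boundedness in codimension one, proved by induction along a Mori fiber space. That argument uses invariance of plurigenera, the canonical bundle formula, the BAB theorem and the threshold bound of \cite{Bir21}, boundedness of Fano type fibrations \cite{Bir22}, and the solution of the McKernan--Shokurov conjecture \cite{Bir23b}.

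We prove the bound directly and invoke none of these results. The new point is Theorem \ref{monomial}: a divisor computing a threshold is monomial in $d$ rational functions of bounded degree. This follows from a count of sections. Log discrepancy is then a Lipschitz function of the $d$ weights, and Dirichlet's theorem gives the bound.

Beyond textbook material we quote four results: effective birationality \cite{Bir23}, the existence of $\Q$-factorializations and canonical models \cite{BCHM10}, effective very ampleness \cite{Kol93}, and the bound for Cartier indices by local volumes \cite{XZ21}. All four are also inputs to \cite{Jia25}. They are deep, and the proof of the first uses the BAB theorem. Only the first is needed for the threshold bound, where it supplies a bounded multiple of $A$ that defines a birational map.

\section{Preliminaries}

Standard terminology follows \cite{KM98} and \cite{Laz04}.

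A \textbf{pair} $(X,B)$ is a normal variety with an effective $\Q$-divisor such that $K_X+B$ is $\Q$-Cartier. The log discrepancy of a prime divisor $E$ over $X$ is written $a(E,X,B)$, and similarly for real valuations. The pair is $\epsilon$-\textbf{lc} if $a(E,X,B)\ge\epsilon$ for all $E$. An \textbf{integral divisor} is a Weil divisor with integer coefficients. Ample divisors are $\Q$-Cartier, but need not be Cartier. We write $|A|_\Q$ for the set of effective $\Q$-divisors $D\sim_\Q A$. A set of projective varieties of dimension $d$ is \textbf{bounded} if its members carry very ample divisors of uniformly bounded degree.

For an integral divisor $M$ on a normal variety $X$, we regard $H^0(X,M)$ as the subspace of $\C(X)$ consisting of $0$ and the functions $g$ with $\Div(g)+M\ge0$. A \textbf{free} divisor is a base point free Cartier divisor. If $N_i\le N_i'$ are nef $\Q$-divisors on a projective variety of dimension $d$, then $N_1\cdots N_d\le N_1'\cdots N_d'$; we use this without comment.

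Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM87} is used in the following form.
\begin{itemize}
\item[(KV)] Let $W$ be a smooth variety, projective over an affine variety. Let $Z\subset W$ be a smooth divisor, and let $\Gamma$ be a $\Q$-divisor with simple normal crossing (snc) support and coefficients in $[0,1)$. If $M$ is integral and $M-(K_W+Z+\Gamma)$ is ample, then $H^1(W,M-Z)=0$, so $H^0(W,M)\to H^0(Z,M|_Z)$ is surjective.
\end{itemize}

\subsection{Birationality and very ampleness}

\begin{thm}[{\cite[Theorem 1.1]{Bir23}}]\label{birationality}
There is $m=m(d,\epsilon)\in\N$ with the following property. If $X$ is a projective $\epsilon$-lc variety of dimension $d$, and $N$ is a nef and big integral divisor with $N-K_X$ pseudo-effective, then $|mN|$ defines a birational map.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Lemma 1.2]{Kol93}}]\label{very-ample}
There is $n=n(d)\in\N$ with the following property. If $(X,B)$ is a projective klt pair of dimension $d$ with $K_X+B\sim_\Q0$, and $L$ is an ample Cartier divisor, then $nL$ is very ample.
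\end{thm}

From \cite{BCHM10} we use that a projective klt pair $(X,\Delta)$ has a small $\Q$-factorialization, and has a canonical model if $K_X+\Delta$ is big.

\subsection{Cartier index and thresholds}

Let $x$ be a closed point of a klt pair $(X,B)$ of dimension $d$. For a real valuation $\nu$ centered at $x$, put
$$\vol(\nu)=\limsup_{\lambda\to\infty}\frac{\dim_\C\Co_{X,x}/\{g:\nu(g)\ge\lambda\}}{\lambda^d/d!}.$$
The \textbf{local volume} $\hvol(x,X,B)$ is the infimum of $a(\nu,X,B)^d\vol(\nu)$ over all such $\nu$ of finite log discrepancy. The next statement is the finite degree formula of Xu and Zhuang for the index one cover, combined with the inequality $\hvol\le d^d$ of \cite[Theorem A.4]{LX19}.

\begin{thm}[{\cite[Theorem 1.3 and Corollary 1.4]{XZ21}}]\label{XZ}
The Cartier index at $x$ of a $\Q$-Cartier integral divisor is at most $d^d/\hvol(x,X,B)$.
\end{thm}

The following consequence is known; compare \cite[Theorem D]{BJ20} and \cite{HLQZ25}.

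\begin{lemma}\label{index}
Let $(X,B)$ be a projective klt pair of dimension $d$, let $A$ be an ample integral divisor, and let $t>0$. If $(X,B+tD)$ is lc for every $D\in|A|_\Q$, then the Cartier index of $A$ at each closed point is at most $d^d/(t^dA^d)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a valuation of finite log discrepancy centered at a closed point $x$, and let $\lambda>0$ satisfy $\lambda^d\vol(\nu)<A^d$. For $n$ large and divisible, $h^0(X,nA)$ exceeds the colength of $\{g:\nu(g)\ge n\lambda\}$ in $\Co_{X,x}$. So some $D\in|A|_\Q$ has $\nu(D)\ge\lambda$, and therefore $a(\nu,X,B)\ge t\lambda$. Taking the supremum over $\lambda$ gives $a(\nu,X,B)^d\vol(\nu)\ge t^dA^d$. Now apply Theorem \ref{XZ}.
\end{proof}

\subsection{Counting sections}

We need an upper and a lower bound for the number of sections in terms of a degree. Both are proved by standard arguments.

\begin{lemma}\label{upper}
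Let $T$ be a projective variety of dimension $r\ge1$, let $N$ be a big free divisor, and let $L$ be a Cartier divisor with a nonzero section. Then
$$h^0(T,L)\le(1+L\cdot N^{r-1})^r.$$
\end{lemma}

\begin{proof}
Choose $r+1$ general sections of $N$. They define a generically finite morphism $\pi\colon T\to\PP^r$. Fix a point $x$ at which $\pi$ is \'etale. Every $G\in|L|$ satisfies
$$\mult_xG\le\mult_{\pi(x)}\pi_*G\le\deg\pi_*G=L\cdot N^{r-1}.$$
So a section of $L$ is determined by its Taylor polynomial of degree $L\cdot N^{r-1}$ at $x$.
\end{proof}

\begin{lemma}\label{lower}
Let $\rho\colon Z\to T$ be a surjective morphism of projective varieties, with $Z$ smooth and $\dim T=r\ge1$. On $T$, let $N$ be a big free divisor and let $L$ be a nef $\Q$-Cartier $\Q$-divisor. Let $M$ be an effective integral divisor on $Z$ such that
$$M\sim_\Q K_Z+\Gamma+P+\rho^*\bigl((r-1)N+L\bigr),$$
where $P$ is ample and $\Gamma$ has snc support and coefficients in $[0,1)$. Then
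$$h^0(Z,M)\ge\lfloor L\cdot N^{r-1}\rfloor.$$
\end{lemma}

\begin{proof}
Suppose $r=1$. Let $F$ be the sum of $\lfloor\deg L\rfloor$ general fibers. Then $\rho^*L-F$ is nef, so $H^0(Z,M)\to H^0(F,M|_F)$ is surjective by (KV). The fibers are disjoint and $M$ restricts to an effective divisor on each, which gives the bound.

Suppose $r\ge2$. Let $T'\in|N|$ be general and put $Z'=\rho^*T'$. By Bertini's theorems, $Z'$ is smooth and irreducible, is transversal to the strata of $\Gamma$, and is not a component of $M$. By (KV), $h^0(Z,M)\ge h^0(Z',M|_{Z'})$. By adjunction, the restrictions of our divisors to $Z'\to T'$ satisfy the hypotheses with $r-1$ in place of $r$. We conclude by induction.
\end{proof}

\subsection{Monomial valuations}

Let $X$ be a variety of dimension $d$, and let $f_1,\dots,f_d\in\C(X)$ be algebraically independent. For $u\in\R^d$, the \textbf{monomial valuation} $\nu_u$ of $\C(f)=\C(f_1,\dots,f_d)$ is defined on polynomials by
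$$\nu_u\Bigl(\sum_\alpha b_\alpha f^\alpha\Bigr)=\min\{\langle u,\alpha\rangle:b_\alpha\ne0\}.$$
A prime divisor $E$ over $X$ is \textbf{monomial in} $f_1,\dots,f_d$ if $\ord_E$ restricts to $\nu_w$ on $\C(f)$, where $w=(\ord_Ef_1,\dots,\ord_Ef_d)$. In that case $w\ne0$, since $\C(X)/\C(f)$ is finite. For $h\in\C(X)^*$ put
$$\psi_h(u)=\max\{\nu(h):\nu\text{ is a valuation of }\C(X)\text{ extending }\nu_u\}.$$
We write $|u|=\max_i|u_i|$.

\begin{lemma}\label{Lipschitz}
Suppose that $X$ is normal and projective, that $A$ is an effective ample integral divisor with $A^d\le v$, and that $f_1,\dots,f_d\in H^0(X,kA)$ for some $k\in\N$. Put $e=k^dv$. Then $[\C(X):\C(f)]\le e$. For $l\in\N$ and $0\ne h\in H^0(X,lA)$, the function $\psi_h$ is positively homogeneous and
$$|\psi_h(u)-\psi_h(u')|\le2le\,|u-u'|\qquad\text{for all }u,u'\in\R^d.$$
\end{lemma}

\begin{proof}
Take a resolution $\mu\colon Y\to X$ on which $[1:f_1:\dots:f_d]$ and $[1:h]$ are morphisms. The pullbacks $N$ and $N'$ of the hyperplanes at infinity are nef, with $N\le k\mu^*A$ and $N'\le l\mu^*A$. Hence $[\C(X):\C(f)]=N^d\le e$.

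The image of $Y$ in $\PP^d\times\PP^1$ is an irreducible hypersurface. Its affine equation gives the minimal relation $\sum_jc_j(f)h^j=0$ of $h$ over $\C(f)$, where the $c_j$ are polynomials and $c_0\ne0$. Intersecting the hypersurface with $\Co(1,0)^{d-1}\cdot\Co(0,1)$ gives
$$\max_j\deg c_j\le N^{d-1}\cdot N'\le le.$$

Extend $\nu_u$ to an algebraic closure of $\C(f)$. All such extensions are conjugate, so $\psi_h(u)$ is the largest value of a root of $\sum_jc_jy^j$. By the Newton polygon,
$$\psi_h(u)=\max_{j\ge1,\ c_j\ne0}\frac{\nu_u(c_0)-\nu_u(c_j)}{j}.$$
Each function $u\mapsto\nu_u(c_j)$ is positively homogeneous and Lipschitz with constant $\deg c_j$. The lemma follows.
\end{proof}

\section{Proof of main results}

By a \textbf{Calabi--Yau pair} we mean a projective lc pair $(X,B)$ with $K_X+B\sim_\Q0$. Fix a nonzero rational top form $\omega$, take $K_X=\Div(\omega)$, and write $n(K_X+B)=\Div(g)$ with $n\in\N$ and $g\in\C(X)^*$. Then every prime divisor $G$ over $X$ satisfies
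\begin{equation}\label{discrepancy}
a(G,X,B)=1+\ord_G\omega-\tfrac1n\ord_Gg.
\end{equation}

The plan of bounding a threshold by making the relevant divisor toric is Birkar's \cite{Bir21}, and the toric problem goes back to \cite{BB92}. Birkar obtains the toric structure from a bounded complement on a bounded variety. Here $X$ is not yet known to be bounded, and we find the toric coordinates by counting sections on a deformation to the normal cone. Turning an lc place into a component of a degeneration is a familiar device in K-stability \cite{BHJ17,BLX22}. Lipschitz estimates for monomial valuations, and their use together with Diophantine approximation, are also well established \cite{BFJ14,LX18}.

Two recent papers are close in method, although we use no result from either. In \cite{Jia26}, Jiao bounds thresholds, with no condition on the coefficients, for relatively minimal birational models over $\PP^d$. That proof is an induction by projection, and it also studies the valuations of roots of a polynomial as functions of monomial weights. In \cite{BGM+26}, Skoda division and a count in the value semigroup show that valuations computing jumping numbers are quasi-monomial. Theorem \ref{monomial} can be viewed as a counterpart for divisorial valuations, with a bound on degrees.

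\begin{defn}
For $d,v\in\N$, let $\mathscr{P}(d,v)$ be the set of $(X,A)$ such that
\begin{itemize}
\item $X$ is a normal projective variety of dimension $d$,
\item $A$ is an ample integral divisor with $A^d\le v$, and
\item $|A|$ defines a birational map.
\end{itemize}
A \textbf{free model} of $(X,A)$ is a projective resolution $\mu\colon Y\to X$ together with a big free divisor $H$ on $Y$ such that $0\le H\le\mu^*A$.
\end{defn}

If $(X,A)\in\mathscr{P}(d,v)$ and $A\ge0$, a free model exists: resolve the map given by $|A|$ and let $H$ be the moving part of $\mu^*A$. On any free model,
\begin{equation}\label{degrees}
1\le H^d\le H^{d-1}\cdot\mu^*A\le A^d\le v.
\end{equation}

We prove the threshold bound by combining Theorem \ref{monomial}, which produces monomial coordinates, with Theorem \ref{Dirichlet}, which treats divisors that have them.

\begin{thm}\label{monomial}
Given $d,v,c\in\N$, there is $k\in\N$ with the following property.

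Let $(\mu\colon Y\to X,H)$ be a free model of $(X,A)\in\mathscr{P}(d,v)$. Suppose that
$$K_Y+\Theta+P\sim_\Q cH,$$
where $P$ is an ample $\Q$-divisor, and $\Theta$ is a $\Q$-divisor with snc support, coefficients at most $1$, and $\mu_*\Theta\ge0$. Let $E\not\subset\Supp H$ be a component of $\Theta$ with coefficient $1$. Then $E$ is monomial in some algebraically independent $f_1,\dots,f_d\in H^0(X,kA)$.
\end{thm}

\begin{proof}
\emph{Step 1. Initial forms.}
Let $z$ be the coordinate on $\Aff^1$. Let $W_1$ be the blow-up of $Y\times\Aff^1$ along $E\times\{0\}$, with exceptional divisor $Z$. If $y$ is an equation of $E$ at its generic point, then $\C(Z)=\C(E)(y/z)$, and
\begin{equation}\label{Gauss}
\ord_Z\Bigl(\sum_jg_jz^j\Bigr)=\min_j\{\ord_Eg_j+j\}\qquad\text{for }g_j\in\C(X).
\end{equation}
For $g\in\C(X)^*$ with $\ord_Eg=i$, put $\tilde g=z^{-i}g$. The \textbf{initial form} of $g$ is
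$$\bar g=\tilde g|_Z=(g/y^i)|_E\cdot(y/z)^i\in\C(Z)^*.$$
For a finite-dimensional subspace $V\subset\C(X)$, let $\overline V\subset\C(Z)$ be the span of the initial forms of its nonzero elements. It is isomorphic to the graded space of $V$ for the filtration by $\ord_E$, so $\dim\overline V=\dim V$. By \eqref{Gauss}, an element of $V[z,z^{-1}]$ with no pole along $Z$ restricts to an element of $\overline V$.

Put $V_j=H^0(Y,jH)\subset H^0(X,jA)$ for $j\ge1$. These spaces increase with $j$. As $V_1$ contains $1$ and $d$ algebraically independent functions, $\dim V_j\ge\binom{j+d}{d}$. Let $r(j)$ be the transcendence degree over $\C$ of the field generated by $\overline{V_j}$. Then $1\le r(j)\le r(j+1)\le d$.

It suffices to find $k=k(d,v,c)$ with $r(k)=d$. Indeed, we can then choose $f_1,\dots,f_d\in V_k$ with algebraically independent initial forms. Put $w_i=\ord_Ef_i$. For a nonzero polynomial $\sum b_\alpha x^\alpha$, let $\lambda=\min\{\langle w,\alpha\rangle:b_\alpha\ne0\}$. Then
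$$\Bigl(z^{-\lambda}\sum_\alpha b_\alpha f^\alpha\Bigr)\Big|_Z=\sum_{\langle w,\alpha\rangle=\lambda}b_\alpha\bar f^{\,\alpha}\ne0.$$
So $\sum b_\alpha f^\alpha$ is nonzero and has order $\lambda$ along $E$, as required.

In Steps 2--4 we fix $p<q$ with $r(p)=r(q)=r<d$, and we bound $q$ in terms of $p,d,v,c$.

\smallskip
\emph{Step 2. A model from which sections lift.}
We keep the names $H$ and $P$ for their pullbacks. Let $Y_0$ and $\Theta_1$ be the strict transforms on $W_1$ of $Y\times\{0\}$ and $\Theta\times\Aff^1$. Since $E$ has coefficient $1$ in $\Theta$, the pullback of $K_{Y\times\Aff^1}+Y\times\{0\}+\Theta\times\Aff^1$ is $K_{W_1}+Z+Y_0+\Theta_1$. Hence
$$K_{W_1}+Z+Y_0+\Theta_1+P\sim_\Q cH.$$
Let $S$ be the sum of the components of $\Theta_1$ with coefficient $1$. The divisor $Y_0\sim-Z$ is ample over $Y\times\Aff^1$, so $P_1=P+\eta Y_0+\eta'S$ is ample for rational $0<\eta'\ll\eta\ll1$. Put $\Delta_1=(1-\eta)Y_0+\Theta_1-\eta'S$. Then $K_{W_1}+Z+\Delta_1+P_1\sim_\Q cH$, the support of $Z+\Delta_1$ is snc, and all coefficients of $\Delta_1$ are less than $1$.

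For $j\in\{p,q\}$, choose elements $1,g_{j,1},g_{j,2},\dots$ of $V_j$ whose initial forms are a basis of $\overline{V_j}$. Let $W\to W_1$ be a composition of smooth blow-ups on which both maps
$$\phi_j=[1:\tilde g_{j,1}:\tilde g_{j,2}:\cdots]$$
are morphisms. We still write $Z$ for its strict transform. Let $L_j$ be the pullback under $\phi_j$ of the hyperplane at infinity. It is free, and it is the smallest effective divisor with $\Div(\tilde g_{j,i})+L_j\ge0$ for all $i$. Therefore
\begin{equation}\label{L}
Z\not\subset\Supp L_j,\qquad\text{and}\qquad L_j\le jH\ \text{ over }\Aff^1\setminus\{0\}.
\end{equation}

After further blow-ups, we may assume that the union of $Z$, $\Supp L_q$, the exceptional divisors of $W\to W_1$ and the strict transform of $\Supp\Delta_1$ is snc. In the crepant pullback of $Z+\Delta_1$, every component other than $Z$ has coefficient less than $1$ \cite[Corollary 2.31]{KM98}. The pullback of $P_1$ becomes ample after subtracting a suitable small effective exceptional $\Q$-divisor, which we add to the boundary. We obtain
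\begin{equation}\label{adjoint}
K_W+Z+\Delta+P_W\sim_\Q cH,
\end{equation}
where $P_W$ is ample, $Z\not\subset\Supp\Delta$, and all coefficients of $\Delta$ are less than $1$. Since $\mu_*\Theta\ge0$, the components of $\Delta$ with negative coefficient are exceptional over $X\times\Aff^1$.

\smallskip
\emph{Step 3. A divisor on $Z$ with few sections.}
Define
$$M=cH+(r-1)L_p+\bigl\lceil\tfrac1qL_q-\Delta\bigr\rceil,\qquad
\Gamma=\bigl\lceil\tfrac1qL_q-\Delta\bigr\rceil-\bigl(\tfrac1qL_q-\Delta\bigr).$$
The divisor $M$ is integral. It is effective because the coefficients of $\Delta$ are less than $1$. Neither $M$ nor $\Gamma$ contains $Z$, by \eqref{L} and the assumption $E\not\subset\Supp H$. The support of $Z+\Gamma$ is snc, and $\Gamma$ has coefficients in $[0,1)$. By \eqref{adjoint},
\begin{equation}\label{M}
M\sim_\Q K_W+Z+\Gamma+P_W+(r-1)L_p+\tfrac1qL_q.
\end{equation}
So $H^0(W,M)\to H^0(Z,M|_Z)$ is surjective by (KV).

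Put $l=c+dp$. Let $G\subset W$ be the strict transform of a prime divisor of $X\times(\Aff^1\setminus\{0\})$. Then $\mult_G\Delta\ge0$. As $H$ is integral, \eqref{L} gives
$$\mult_GM\le\bigl(c+(r-1)p+1\bigr)\mult_GH\le l\mult_GH.$$
Since $H\le\mu^*A$, it follows that $H^0(W,M)\subset H^0(X,lA)[z,z^{-1}]$. The elements of $H^0(W,M)$ have no pole along $Z$, so by Step 1 their restrictions lie in $\overline{H^0(X,lA)}$. Thus
\begin{equation}\label{few}
h^0(Z,M|_Z)\le h^0(X,lA)\le(1+lv)^d.
\end{equation}
The last inequality is Lemma \ref{upper} for $H$ and $\lfloor l\mu^*A\rfloor$ on $Y$, together with \eqref{degrees}. The right-hand side does not depend on $q$.

\smallskip
\emph{Step 4. The bound on $q$.}
Let $\rho\colon Z\to T$ be the map $(\phi_p,\phi_q)|_Z$ onto its image. Let $N_p$ and $N_q$ be the two hyperplane classes on $T$, so that $L_j|_Z\sim\rho^*N_j$. The field $\C(T)$ is generated by $\overline{V_q}\supset\overline{V_p}$, and $r(p)=r(q)=r$. Hence $\dim T=r$, and $N_p$ and $N_q$ are big and free. Also $h^0(T,N_q)\ge\dim\overline{V_q}\ge q^d/d!$.

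Put $\delta=N_q\cdot N_p^{r-1}$ and $R=1+(1+lv)^d$. Restrict \eqref{M} to $Z$ and apply Lemma \ref{lower} with $N=N_p$ and $L=\frac1qN_q$. By \eqref{few} we get $\lfloor\delta/q\rfloor\le R-1$, that is, $1+\delta\le qR$. Now Lemma \ref{upper} gives
$$\frac{q^d}{d!}\le h^0(T,N_q)\le(1+\delta)^r\le(qR)^{d-1}.$$
Hence $q\le d!\,R^{d-1}$.

\smallskip
\emph{Step 5. Conclusion.}
Put $\beta(p)=d!\,\bigl(1+(1+(c+dp)v)^d\bigr)^d$. This number exceeds both $p$ and the bound of Step 4. So $r(p)<d$ implies $r(\beta(p))>r(p)$. Since $r(1)\ge1$, applying $\beta$ to $1$ a total of $d-1$ times gives an integer $k=k(d,v,c)$ with $r(k)=d$.
\end{proof}

\begin{thm}\label{Dirichlet}
Given $d,v,k\in\N$ and $\epsilon\in(0,1)$, there is $C\ge1$ with the following property.

Let $(X,B)$ be an $\epsilon$-lc Calabi--Yau pair of dimension $d$, and let $A$ be an effective ample integral divisor with $A^d\le v$. Let $E$ be a prime divisor over $X$ that is monomial in algebraically independent $f_1,\dots,f_d\in H^0(X,kA)$. Then
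$$\ord_Eh\le Cl\cdot a(E,X,B)\qquad\text{for all }l\in\N\text{ and }0\ne h\in H^0(X,lA).$$
\end{thm}

\begin{proof}
Put $e=k^dv$. Take $\omega=df_1\wedge\dots\wedge df_d$, and let $n$ and $g$ be as in \eqref{discrepancy}. Differentiation raises the order of a pole by at most one, and $A$ is integral, so the poles of each $df_i$ are bounded by $2kA$. Thus $\Div(\omega)\ge-2dkA$. As $B\ge0$, we get $g\in H^0(X,2dknA)$. By Lemma \ref{Lipschitz}, the function
$$\varphi(u)=u_1+\dots+u_d-\tfrac1n\psi_g(u)$$
on $\R^d$ is positively homogeneous and Lipschitz with constant $\Lambda=d+4dke$. This constant does not involve $n$, which is why the coefficients of $B$ play no role.

Let $0\ne u\in\Z^d$. Then $\nu_u=\gcd(u)\ord_{G_0}$ for an invariant prime divisor $G_0$ on a toric variety with torus coordinates $f_1,\dots,f_d$. Every extension $\nu$ of $\nu_u$ to $\C(X)$ has the form $\lambda\ord_G$, where $G$ is a prime divisor above $G_0$ on the normalization of this toric variety in $\C(X)$. The ramification index is at most $e$, so $\lambda\ge1/e$. The form $\omega/(f_1\cdots f_d)$ has a simple pole along $G_0$, and hence along $G$ by the Hurwitz formula. So $1+\ord_G\omega=\sum_i\ord_Gf_i$, and \eqref{discrepancy} becomes
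$$\lambda\,a(G,X,B)=u_1+\dots+u_d-\tfrac1n\nu(g).$$
Thus $\varphi(u)$ is the minimum of $\lambda\,a(G,X,B)$ over all extensions of $\nu_u$. Writing $w=(\ord_Ef_i)_i\ne0$, we conclude that
\begin{equation}\label{lattice}
\varphi(u)\ge\epsilon/e\quad\text{for all }0\ne u\in\Z^d,\qquad\text{and}\qquad a(E,X,B)\ge\varphi(w).
\end{equation}

Put $Q=\lceil2e\Lambda/\epsilon\rceil$ and $w'=w/|w|$. By Dirichlet's approximation theorem, there are an integer $1\le j\le Q^d$ and a vector $u\in\Z^d$ with $|jw'-u|\le1/Q$. Since $|jw'|\ge1$ and $Q\ge2$, we have $u\ne0$. Therefore
$$j\varphi(w')=\varphi(jw')\ge\varphi(u)-\frac{\Lambda}{Q}\ge\frac{\epsilon}{2e}.$$
By \eqref{lattice}, $a(E,X,B)\ge\epsilon|w|/(2eQ^d)$. On the other hand, Lemma \ref{Lipschitz} gives $\ord_Eh\le\psi_h(w)\le2le|w|$. So we may take $C=4e^2Q^d/\epsilon$.
\end{proof}

\begin{thm}\label{threshold}
Given $d,v\in\N$ and $\epsilon\in(0,1)$, there is $t>0$ with the following property.

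If $(X,A)\in\mathscr{P}(d,v)$ and $(X,B)$ is an $\epsilon$-lc Calabi--Yau pair, then $(X,B+tD)$ is lc for every $D\in|A|_\Q$.
\end{thm}

\begin{proof}
Put $c=dv+1$. Let $k$ be given by Theorem \ref{monomial} for $d,v,c$, and let $C$ be given by Theorem \ref{Dirichlet} for $d,v,k,\epsilon$. We show that $t=1/(cC)$ works.

We may assume $A\ge0$. Fix $D\in|A|_\Q$ and a free model $(\mu\colon Y\to X,H)$, and write $K_Y+B_Y=\mu^*(K_X+B)$. By \eqref{degrees}, $(cH)^d>d\,(cH)^{d-1}\cdot\mu^*A$. So $cH-\mu^*D$ is big by Siu's criterion \cite[Theorem 2.2.15]{Laz04}. By Kodaira's lemma, after replacing $Y$ by a higher model and $H$ by its pullback, we can write
$$cH\sim_\Q P+F,$$
where $P$ is an effective ample $\Q$-divisor, $F\ge\mu^*D$, and $\Supp F\cup\Supp B_Y$ is snc.

Let $s$ be the largest number such that all coefficients of $\Theta=B_Y+sF$ are at most $1$. Then $s$ is positive and rational, and $(X,B+sD)$ is lc. It remains to show $s\ge t$, so we may assume $s<1$. Choose a component $E$ of $\Theta$ with coefficient $1$. Then $a(E,X,B)=s\mult_EF$. Since $H$ is free, we can add the divisor of one rational function to both $H$ and $A$ so that $E\not\subset\Supp H$ and still $0\le H\le\mu^*A$.

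We have $\mu_*\Theta\ge0$ and
$$K_Y+\Theta+\bigl(sP+(1-s)cH\bigr)\sim_\Q cH,$$
and the divisor in parentheses is ample. By Theorem \ref{monomial}, $E$ is monomial in $d$ algebraically independent elements of $H^0(X,kA)$.

Write $n(P+F)=ncH+\Div(h)$ with $n\in\N$. Then $h\in H^0(Y,ncH)\subset H^0(X,ncA)$. Since $E\not\subset\Supp H$, Theorem \ref{Dirichlet} gives
$$n\mult_EF\le\ord_Eh\le Cnc\cdot a(E,X,B)=Cncs\mult_EF.$$
As $\mult_EF>0$, we obtain $s\ge1/(cC)$.
\end{proof}

The passage from the threshold bound to the main theorems follows \cite{Jia25}. We include it for completeness.

\begin{thm}\label{Cartier}
Given $d,v\in\N$ and $\epsilon\in(0,1)$, there is $I\in\N$ with the following property.

If $(X,B)$ is an $\epsilon$-lc Calabi--Yau pair of dimension $d$ and $A$ is an ample integral divisor with $A^d\le v$, then $IA$ is Cartier.
\end{thm}

\begin{proof}
Let $X'\to X$ be a small $\Q$-factorialization, and let $A'$ and $B'$ be the strict transforms of $A$ and $B$. Then $X'$ is $\epsilon$-lc, $A'$ is nef, big and integral, and $A'-K_{X'}\sim_\Q A'+B'$ is big. By Theorem \ref{birationality}, $|mA|$ defines a birational map for $m=m(d,\epsilon)$. Thus $(X,mA)\in\mathscr{P}(d,m^dv)$, and $(mA)^d\ge1$ by \eqref{degrees}.

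Let $t$ be given by Theorem \ref{threshold} for $d,m^dv,\epsilon$. By Lemma \ref{index}, the Cartier index of $mA$ at every closed point is at most $(d/t)^d$. Take $I=m\cdot\lfloor(d/t)^d\rfloor!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-volume}]
We may assume $v\in\N$. Let $(X,B)$ and $A$ be as in the statement, with $0<\vol(A)\le v$. A small $\Q$-factorialization changes neither volumes nor log discrepancies, so we may assume that $X$ is $\Q$-factorial.

Pick $D\in|A|_\Q$ and a rational $\eta>0$ such that $(X,B+\eta D)$ is klt. As $K_X+B+\eta D\sim_\Q\eta A$ is big, this pair has a canonical model $X\dashrightarrow X'$, which is a birational contraction. Let $A'$ and $B'$ be the pushforwards of $A$ and $B$. The relation $n(K_X+B)=\Div(g)$ pushes forward to $X'$, so $(X',B')$ is an $\epsilon$-lc Calabi--Yau pair by \eqref{discrepancy}. The integral divisor $A'$ is ample, and $(A')^d=\vol(A)$.

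By Theorem \ref{Cartier}, $IA'$ is Cartier for $I=I(d,v,\epsilon)$. Hence $\vol(A)$ lies in the finite set $I^{-d}\Z\cap[0,v]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-bounded}]
We may assume $v\in\N$. By Theorems \ref{Cartier} and \ref{very-ample}, $nIA$ is very ample, where $n$ and $I$ depend only on $d,v,\epsilon$. Its degree is at most $(nI)^dv$.
\end{proof}

\end{document}
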